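# Additive functionals with arbitrary tolls on uniform m-ary search trees and conditioned Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fill and Kapur found limit laws for additive functionals of uniform $m$-ary search trees for a short list of tolls. We treat arbitrary toll sequences, for these trees and for conditioned Galton–Watson trees. We prove a Berry–Esseen inequality that is uniform in the toll. We show that every bounded toll gives a deterministic or asymptotically normal functional, and that no weaker growth condition suffices. We also answer three problems of Fill, Janson and Wagner. In particular, their conjecture that finite offspring variance suffices in their limit theorems is true for power tolls but false for the shape functional, for which we find the exact moment condition.

## 1. Introduction

### 1.1 The models

A *toll* is a real sequence $b=(b_k)_{k\ge1}$. For a random tree $T_n$ of size $n$, let $T_v$ be the subtree rooted at the node $v$, and put
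$$X_n=\sum_{v\in T_n}b_{|T_v|},\qquad \mu_n=\mathbb EX_n,\qquad \sigma_n^2=\operatorname{Var}X_n,\qquad \hat X_n=\frac{X_n-\mu_n}{\sigma_n}.$$
Complex tolls are handled through their real and imaginary parts.

**Model S.** $T_n$ is a uniform $m$-ary search tree on $n-1$ keys, with $m\ge2$ fixed. The size of a subtree is its number of keys plus one, and empty subtrees count as nodes. A node of size $k<m$ is a leaf, and a node of size $k\ge m$ has $m$ children whose sizes sum to $k$. This is the setting of [FK] with the index shifted by one; their initial values are $b_1,\dots,b_{m-1}$.

**Model G.** $T_n$ is a Galton–Watson tree conditioned to have $n$ nodes. The offspring variable $\xi$ has mean $1$, finite positive variance and, as in [FJW], span $1$.

The models have a common description. Give each node independently a pair $(\xi,w)$, its number of children and its weight. Let $T$ be the resulting tree and $|T|$ its total weight. In model G take $w=1$. In model S put $\theta=m^{-1/(m-1)}$, define $\rho>0$ by $\sum_{k=1}^{m-1}\rho^k=\theta(1-1/m)$, and take
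$$\mathbb P\big((\xi,w)=(m,0)\big)=1/m,\qquad \mathbb P\big((\xi,w)=(0,k)\big)=\rho^k/\theta\quad(1\le k<m).$$
A search tree with $i$ internal nodes has $(m-1)i+1$ leaves, so every search tree of size $n$ has probability $\rho^n/\theta$. Hence in both models $T_n$ is $T$ conditioned on $|T|=n$. Put
$$\lambda=1/\mathbb Ew,\qquad \varsigma^2=\mathbb Ew\cdot\operatorname{Var}\xi,$$
$$Q_0=4(1-\log 2),\qquad Q_t=\frac1{\sqrt\pi}\operatorname{Re}\frac{\Gamma(it-\frac12)}{\Gamma(it)}\quad(t\ne0).$$

### 1.2 Previous results

For model S, Fill and Kapur [FK, Theorems 4.5, 4.6] proved that the toll (number of keys)$^\alpha$, $\alpha>0$, satisfies
$$\varsigma\, n^{-\alpha-1/2}(X_n-\mu_n)\xrightarrow{d}\tilde Y_\alpha, \tag{1.1}$$
where $\tilde Y_\alpha$ does not depend on $m$. (Our $\varsigma$ is their $\sigma_m$.) They proved asymptotic normality for the shape functional, the space requirement and the number of leaves. They also showed that a non-deterministic functional has variance $\Omega(\log n)$.

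The strongest later results concern model G.

* Janson [J] proved a general central limit theorem. For tolls depending on the size, its hypotheses are $b_k\to0$ and $\sum_k|b_k|/k<\infty$. Almost local tolls are treated in [RSW], and Berry–Esseen bounds for degree statistics in [KLP].
* Fill and Janson [FJ, Theorem 1.2] proved (1.1) for $b_k=k^\alpha$, with the same limit. The variable $\tilde Y_1$ is twice the centred Brownian excursion area. More general functionals in the regime $\alpha>1/2$ are treated in [DDS, ADN].
* Fill, Janson and Wagner [FJW, Theorems 1.3–1.5] assumed $\mathbb E\xi^{2+\delta}<\infty$ for some $\delta>0$. With $\bar b=\mathbb Eb_{|T|}$, they proved the following, each with convergence of all moments.

> **(F1)** For $b_k=\log k$ (the shape functional), $(X_n-\bar bn)/\sqrt{n\log n}\to N(0,Q_0/\varsigma^2)$.
>
> **(F2)** For $b_k=k^{it}$, $t\neq0$, the same expression converges to a symmetric complex normal variable of variance $Q_t/\varsigma^2>0$.
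>
> **(F3)** For $b_k=k^\alpha$, $\operatorname{Re}\alpha<0$, $(X_n-\bar bn)/\sqrt n$ converges to a centred complex normal variable of positive variance.

They posed three problems [FJW, Problems 1.10–1.12]. The first asks what happens when $\operatorname{Re}\alpha\downarrow0$ and $n\to\infty$ simultaneously. The second asks for the variance and the limit of the functional in (F2) integrated over $t$. The third conjectures that (F1)–(F3) hold without the $2+\delta$ moment.

### 1.3 New results

Define the dyadic oscillations of the toll by
$$\omega_0=|b_1|,\qquad \omega_j=\max\{|b_k-b_l|:2^{j-1}\le k,l\le 2^j\}\quad(j\ge1).$$
Let $\mathrm{Kol}_n=\sup_x|\mathbb P(\hat X_n\le x)-\Phi(x)|$, where $\Phi$ is the standard normal distribution function. We shall use the condition
$$\mathbb E[\xi^2\log^r(1+\xi)]<\infty\quad\text{for every }r>0. \tag{Log}$$
All moment conditions on $\xi$ hold automatically in model S. Theorems 1–3 apply to both models.

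**Theorem 1.** Suppose $\mathbb E\xi^3<\infty$. There is a constant $C$, depending only on the model, such that for every toll and every $n$ with $\sigma_n>0$,
$$\sigma_n^2\le Cn\sum_{j\le\lceil\log_2n\rceil}\omega_j^2,\qquad \mathrm{Kol}_n\le \frac{Cn}{\sigma_n^3}\sum_{j\le\lceil\log_2n\rceil}2^{j/2}\omega_j^3 .$$

For the shape functional this gives the rate $O((\log n)^{-3/2})$; we do not prove a matching lower bound. For the number of leaves, and for the space requirement with $m\ge3$, it gives $O(n^{-1/2})$. That rate is optimal because these variables are integer valued.

**Theorem 2.**

(a) For any toll, either $X_n$ is deterministic for every $n$, or $\liminf\sigma_n^2/n>0$. The first case occurs only if $b$ is eventually constant.

(b) Suppose that $b$ is bounded, or that $\sup_j\omega_j<\infty$ and (Log) holds. Then, outside the deterministic case, $\hat X_n\to N(0,1)$ with all moments, and $\sigma_n^2/n$ has a limit in $(0,\infty]$.

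(c) For every positive sequence $h_k\to\infty$ there is a nondecreasing toll with $0\le b_k\le h_k$ such that $\hat X_n$ has a non-normal subsequential limit.

For example, the number of subtrees whose size lies in a given infinite set with infinite complement, such as the primes, is asymptotically normal.

**Theorem 3.** Let $\ell$ be positive and slowly varying. All limits below hold with all moments.

(a) Let $\alpha>0$. If $b_k=O(k^\alpha\ell(k))$ and $\sum_{k\le n}b_k\sim n^{\alpha+1}\ell(n)/(\alpha+1)$, then
$$\frac{\varsigma(X_n-\mu_n)}{n^{\alpha+1/2}\ell(n)}\to\tilde Y_\alpha .$$

(b) Suppose $\mathbb E\xi^3<\infty$, $b_{k+1}-b_k\sim\ell(k)/k$, and $H_n:=\sum_{k\le n}\ell(k)^2/k\to\infty$. Then
$$\sigma_n^2\sim Q_0\varsigma^{-2}nH_n,\qquad \hat X_n\to N(0,1),\qquad \mathrm{Kol}_n=O\big(\ell(n)^3H_n^{-3/2}\big).$$

(c) Let $0\le\alpha_n\to0$ at any rate, and now put $H_n=\sum_{k\le n}k^{2\alpha_n-1}$. Under (Log), the toll $(k^{\alpha_n}-1)/\alpha_n$, read as $\log k$ when $\alpha_n=0$, satisfies
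$$\varsigma(X_n-\mu_n)/\sqrt{nH_n}\to N(0,Q_0).$$
For the toll $k^{\alpha_n+it}$ with $t\neq0$ fixed, the same expression converges to a symmetric complex normal variable of variance $Q_t$. This second statement does not need (Log).

Part (c) determines the simultaneous limit in Problem 1.10. To illustrate (b), together with Theorems 1 and 2, take $b_k=(\log k)^s$ and $\mathbb E\xi^3<\infty$. The limit is normal for every $s>0$. The variance has order $n$ for $s<\frac12$, order $n\log\log n$ for $s=\frac12$, and order $n(\log n)^{2s-1}$ for $s>\frac12$.

The last theorem settles Problems 1.11 and 1.12.

**Theorem 4.** Consider model G, assuming only finite variance.

(a) (F2) and (F3) always hold, with all moments.

(b) (F1) holds with all moments if and only if (Log) holds.

(c) If $\mathbb P(\xi=d)\asymp d^{-3}(\log d)^{-s}$ with $1<s<2$, then the shape functional has $\sigma_n^2\asymp n(\log n)^{3-s}$ and $\hat X_n\to N(0,1)$. So even the convergence in distribution in (F1) fails, whatever the centring.

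(d) Let $X_n(iu)$ be the functional with toll $k^{iu}$. The processes
$$I_n(t)=n^{-1/2}\int_0^t\big(X_n(iu)-\mathbb EX_n(iu)\big)\,du$$
converge in distribution in $C[0,\infty)$ to a continuous centred Gaussian process. For each $t>0$, $\mathbb E|I_n(t)|^2$ has a finite positive limit.

**Method.** We reveal the tree one split at a time, a martingale familiar from the analysis of Quicksort [MH]. The main new estimate, Proposition 7, bounds its increments for an arbitrary toll. The normal approximation uses a Lindeberg-type telescoping argument, as in [B]. The use of fringe counts and Fourier estimates in Section 2 follows [J].

## 2. Preliminaries

Let $q_n=\mathbb P(|T|=n)$ and $p_d=\mathbb P(\xi=d)$. We consider only sizes with $q_n>0$; these include $1$ and all large $n$. Constants $c,C$ may depend on the model and on exponents such as $p$. In Sections 2–4 they do not depend on the toll.

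Put $n'=n$ in model S and $n'=n-1$ in model G. If the root of $T_n$ is not a leaf, its children have sizes $(j_1,\dots,j_d)$ with probability
$$p_d\,q_{j_1}\cdots q_{j_d}/q_n,\qquad j_1+\dots+j_d=n'. \tag{2.1}$$
Given these sizes, the subtrees are independent copies of $T_{j_1},\dots,T_{j_d}$.

Define
$$y(z)=\sum_n q_nz^n,\qquad U(z)=\sum_{n\ge0}u_nz^n=\frac1{1-\mathbb E[\xi z^wy(z)^{\xi-1}]},$$
and let $u_n=0$ for $n<0$. Decomposing at the root gives $\sum q_n\mu_nz^n=U(z)\sum b_kq_kz^k$, that is,
$$\mu_n=\sum_{k\le n}b_k\,q_ku_{n-k}/q_n. \tag{2.2}$$
Let $\nu_n$ be the expected number of nodes of $T_n$, and put $e_n=\nu_n-u_n/q_n$. Let $\Sigma_d$ be a sum of $d$ independent copies of $|T|$.

For $p\ge2$ put $\eta_{n,p}=\mathbb E[\xi(\xi\wedge\sqrt n)^p]$ and $\eta_n=\eta_{n,2}$. These quantities are nondecreasing in $n$, and
$$1\le\eta_n=o(\sqrt n),\qquad c\,\eta_n^{p-1}\le\eta_{n,p}\le n^{(p-2)/2}\eta_n,\qquad \sum_kk^{-3/2}\eta_{k,p}\le C\,\mathbb E\xi^p. \tag{2.3}$$
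The first relation follows by dominated convergence. The second uses Hölder's inequality for the measure $\xi(\xi\wedge\sqrt n)\,d\mathbb P$, whose mass is at most $\mathbb E\xi^2$. The third follows by summing over $k$ first.

Since $\eta_n\le n^{1/4}\mathbb E\xi^2+\sqrt n\,\mathbb E[\xi^2;\xi>n^{1/4}]$,
$$\text{(Log) implies }\eta_n=O\big(\sqrt n\,(\log n)^{-r}\big)\text{ for every }r. \tag{2.4}$$

**Lemma 5.** Let $\kappa=1/(\varsigma\sqrt{2\pi})$. Then:

1. $q_n\sim\kappa\lambda^{-1}n^{-3/2}$ and $u_n\sim\kappa n^{-1/2}$.
2. $q_{n+1}-q_n=O(n^{-5/2})$ and $u_{n+1}-u_n=O(n^{-3/2})$.
3. $\nu_n=\lambda n+O(1)$ and $e_n=O(\eta_n)$. In model G, $\nu_n=n$.
4. $\mathbb P(\Sigma_d=l)\le Cdl^{-3/2}$, for all $d$ in model G and for $d\le m$ in model S.

*Proof.* In model S, $y=\theta^{-1}\sum_{k=1}^{m-1}(\rho z)^k+y^m/m$ and $U=1/(1-y^{m-1})$. By [FK, §3], $y$ is algebraic, has $1$ as its unique dominant singularity, and has an expansion there in powers of $(1-z)^{1/2}$. The equation gives $(1-y)^2\sim2\,\mathbb Ew\,(1-z)/(m-1)$, and $\operatorname{Var}\xi=m-1$. Since $q_1,q_2>0$, we have $|y|<1$ on the closed unit disc except at $1$.

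Singularity analysis now gives $q_n$, $u_n$ and $q_n\nu_n=[z^n]yU$ with relative error $O(1/n)$, and the last two have the same leading term. This proves 1–3. For 4, note that one summand is at least $l/m$.

In model G, let $S_n$ be a sum of $n$ independent copies of $\xi-1$. Lagrange inversion gives
$$u_n=\mathbb P(S_n=0),\qquad \mathbb P(\Sigma_d=l)=\tfrac dl\,\mathbb P(S_l=-d).$$
The local limit theorem gives 1 and 4. The characteristic function $\varphi$ of $\xi-1$ satisfies $|\varphi(t)|\le e^{-ct^2}$ and $|1-\varphi(t)|\le Ct^2$ on $[-\pi,\pi]$. Fourier inversion therefore gives $\sup_x|\mathbb P(S_{n+1}=x)-\mathbb P(S_n=x)|\le Cn^{-3/2}$, which proves 2.

Finally, $q_ne_n=\frac1{2\pi}\int_{-\pi}^\pi\varphi(t)^n(e^{it}-1)\,dt$. Taking real parts,
$$|q_ne_n|\le \int_{-\pi}^{\pi}e^{-c(n-1)t^2}\big(t^2+n|t|\,|\operatorname{Im}\varphi(t)|\big)\,dt .$$
Because $\mathbb E(\xi-1)=0$,
$$|\operatorname{Im}\varphi(t)|\le 2|t|\,\mathbb E\big[|\xi-1|\min(t^2(\xi-1)^2,1)\big]\le C|t|(t^2+1/n)\eta_n .$$
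Hence $|q_ne_n|\le C\eta_nn^{-3/2}$. ∎

Define the kernel
$$K(j,k)=q_k(u_{j-k}-u_j)/q_j\qquad(k\ge1).$$
By (2.2), $\sum_kK(j,k)=e_j$. Lemma 5 gives
$$|K(j,k)|\le C\begin{cases}k^{-1/2},&k\le j/2,\\ (j-k+1)^{-1/2},&j/2<k\le j,\\ jk^{-3/2},&k>j.\end{cases} \tag{2.5}$$

**Lemma 6.** For fixed $0\le\delta<\frac12$ and all $j\le n$,
$$\sum_kk^{-\delta}|K(j,k)|\le Cj^{1/2-\delta},\qquad \sum_kk^{-\delta}|K(n,k)-K(j,k)|\le C(n-j)^{1/2-\delta}.$$

*Proof.* The first bound follows from (2.5), and it implies the second when $r:=n-j>n/2$. For $1\le r\le n/2$, write
$$K(n,k)-K(j,k)=\frac{q_k}{q_n}\big[u_{n-k}-u_n-u_{j-k}+u_j\big]+\Big(\frac{q_j}{q_n}-1\Big)K(j,k).$$
The last term contributes at most $C(r/n)n^{1/2-\delta}$. For $k\le n/4$ the bracket is $O(n^{-3/2}(k\wedge r))$, so these $k$ contribute at most $C\sum_kk^{-3/2-\delta}(k\wedge r)$. The remaining $k$ contribute at most
$$Cn^{-\delta}\Big(\sum_{i\in\mathbb Z}|u_{i+r}-u_i|+n|u_n-u_j|\Big)\le Cn^{-\delta}\sqrt r.$$
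Each of the three contributions is $O(r^{1/2-\delta})$. ∎

By (2.2) and Lemma 6, uniformly over functions $f\ge0$,
$$\mathbb E\sum_{v\in T_n}f(|T_v|)=\frac{u_n}{q_n}\sum_{k\le n}q_kf(k)+O\Big(\sqrt n\max_{k\le n}f(k)\Big),\qquad \frac{u_n}{q_n}\sim\lambda n. \tag{2.6}$$
For $n$ larger than a constant depending only on the model, (2.2) also gives
$$\mathbb E\sum_{v\in T_n}f(|T_v|)\ge cn\sum_{k\le n/2}q_kf(k). \tag{2.7}$$

**The martingale.** For each node put
$$D_v=b_{|T_v|}+\sum_{v'\text{ child of }v}\mu_{|T_{v'}|}-\mu_{|T_v|},$$
so that $X_n-\mu_n=\sum_vD_v$. Let $D^{(k)}$ denote this variable at the root of $T_k$. It has mean zero. Put $\beta_k=\mathbb E(D^{(k)})^2$, with $\beta_k=0$ if $q_k=0$.

Explore $T_n$ as follows. Initially only the root is active. At step $i$, take the leftmost active node $v_i$ of largest size, reveal the sizes of its children, and make them active in its place. Let $\mathcal F_i$ be the resulting filtration. Given $\mathcal F_i$, the active subtrees are independent, and one of size $k$ has the law of $T_k$.

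Thus the $D_{v_i}$, padded with zeros, are martingale differences. Their total conditional variance is
$$V_n=\sum_{v\in T_n}\beta_{|T_v|},\qquad \mathbb EV_n=\sigma_n^2 .$$
Note that $V_n$ is itself an additive functional, with toll $\beta$.

We use the Burkholder–Rosenthal inequalities [HH, Theorems 2.10–2.12]. For $p\ge2$ and a martingale $(M_i)_{i\le N}$ started at $0$, with total conditional variance $\langle M\rangle$,
$$c\sum_i\mathbb E|M_i-M_{i-1}|^p\le\mathbb E|M_N|^p\le\mathbb E\max_i|M_i|^p\le C\Big(\mathbb E\langle M\rangle^{p/2}+\sum_i\mathbb E|M_i-M_{i-1}|^p\Big). \tag{2.8}$$

## 3. The increment at one split

**Proposition 7.** Suppose that numbers $a,A,b_*$ satisfy
$$|b_*|\le A,\qquad |b_k|\le A,\qquad |b_k-b_*|\le a(n/k)^{1/5}\qquad(1\le k\le n). \tag{3.1}$$
Then, for every $p\ge2$,
$$\mathbb E|D^{(n)}|^p\le C\big(a^pn^{(p-1)/2}+A^p\eta_{n,p}\big).$$

*Proof.* For bounded $n$ we have $|D^{(n)}|\le CA$, so assume that $n$ is large.

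*Step 1: the mean.* Put $\tilde b_k=(b_k-b_*)\mathbf 1_{k\le n}$ and $B=\sum_kq_k\tilde b_k$, so that $|B|\le2A$. For $j\le n$ let
$$g(j)=\mu_j-(b_*+B)\nu_j.$$
By (2.2) and the identity $\sum_kq_k(\tilde b_k-B)=0$,
$$g(j)=\frac1{q_j}\sum_k(\tilde b_k-B)q_ku_{j-k}=\sum_k\tilde b_kK(j,k)-Be_j. \tag{3.2}$$
Define the increasing concave function
$$\chi(r)=an^{1/5}r^{3/10}+A\min(\sqrt r,\eta_n).$$
Apply Lemma 6 with $\delta=1/5$ to the last sum in (3.2). For $e_j$, use both Lemma 6 with $\delta=0$ and the bound $e_j=O(\eta_n)$. This gives
$$|g(j)|\le C\chi(j),\qquad |g(n)-g(j)|\le C\chi(n-j). \tag{3.3}$$
The first expression in (3.2) also gives a cancellation:
$$\Big|\sum_{j\le n}q_jg(j)\Big|=\Big|\sum_{i=1}^nu_{n-i}\sum_{k>i}q_k(\tilde b_k-B)\Big|\le CA\sum_{i=1}^n u_{n-i}\,i^{-1/2}\le CA. \tag{3.4}$$
Put $\Psi_p=a^pn^{(p-1)/2}+A^p\eta_n^{p-1}$. Since $3p/10>1/2$,
$$\sum_{l\le n}l^{-3/2}\chi(l)^p+n^{-1/2}\chi(n)^p\le C\Psi_p. \tag{3.5}$$

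Let $J_1,\dots,J_d$ be the sizes of the children of the root. Lemma 5 gives $\sum_i\nu_{J_i}-\nu_n=O(1)$ in both models. Hence
$$D^{(n)}=Z+O(A),\qquad Z:=\sum_ig(J_i)-g(n).$$
Write $\bar d=d\wedge\sqrt n$. We shall prove that
$$\mathbb E\big[|Z|^p;\ \text{root degree }d\big]\le C\,dp_d\,\big(d\Psi_p+A^p\bar d^{\,p}\big). \tag{3.6}$$
Summing over $d$ and using (2.3) then proves the proposition.

*Step 2: removing the conditioning.* Write $\Sigma_r=J_1+\dots+J_r$ and
$$Z^*=\max\Big\{\Big|\sum_{i\le r}g(J_i)\Big|+\chi(\Sigma_r):\ 0\le r<d,\ \Sigma_r\le n'/2\Big\}.$$
Let $I$ be the first index with $\Sigma_I>n'/2$. The children before $I$ have total size at most $n'/2$, and so do those after $I$. Apply (3.3) to $g(J_I)-g(n)$ and use the subadditivity of $\chi$. This gives
$$|Z|\le C\big(Z^*+Z^{**}+\chi(1)\big),$$
where $Z^{**}$ is $Z^*$ for the reversed sequence and has the same law. The root has degree $d$ with probability at most $Cdp_d$, and $\chi(1)^p\le C\Psi_p$. It therefore suffices to treat $Z^*$.

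Let $\mathbb P_0$ be the law under which $J_1,\dots,J_d$ are independent copies of $|T|$. Stop at the first $r$ that witnesses $Z^*>x$. For $\Sigma_d=n'$ to hold, the remaining summands must add up to a specified value, which is at least $n'/2$. By Lemma 5 this has conditional probability at most $Cdn^{-3/2}$. So (2.1) gives
$$\mathbb P(Z^*>x,\ \text{root degree }d)\le Cdp_d\,\mathbb P_0(Z^*>x).$$

*Step 3: independent summands.* Let $Y_i=g(J_i)\mathbf 1_{J_i\le n}$ and $R=d\wedge\min\{i:J_i>n\}$. Since $\mathbb P_0(J_i>n)\ge cn^{-1/2}$, we have $\mathbb E_0R^s\le C\bar d^{\,s}$ for each $s\ge1$. By (3.4),
$$Z^*\le\chi(\Sigma_d\wedge n)+CAR+\max_{r\le R}\Big|\sum_{i\le r}(Y_i-\mathbb E_0Y_i)\Big|.$$
Lemma 5 and (3.5) give $\mathbb E_0\chi(\Sigma_d\wedge n)^p\le Cd\Psi_p$ and $\mathbb E_0|Y_i|^p\le C\Psi_p$. Applying (2.8) to the martingale stopped at $R$, we obtain
$$\mathbb E_0(Z^*)^p\le C\big(d\Psi_p+A^p\bar d^{\,p}+(\bar d\,\Psi_2)^{p/2}\big).$$
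The last term is absorbed by the others, because
$$(\bar d\sqrt n)^{p/2}\le\bar d\,n^{(p-1)/2},\qquad (\bar d\eta_n)^{p/2}\le\bar d^{\,p}+\bar d\,\eta_n^{p-1}.$$
This proves (3.6). ∎

We record the forms in which the proposition is used. Put
$$A_k=\max_{l\le k}|b_l|,\qquad a_k=\sum_{j\le\lceil\log_2k\rceil}(2^j/k)^{1/5}\omega_j .$$
For $l\le k$ we have
$$|b_l-b_k|\le\sum_{j=\lceil\log_2l\rceil}^{\lceil\log_2k\rceil}\omega_j\le a_k(k/l)^{1/5}.$$
Apply Proposition 7 at size $k$, first with $b_*=b_k$ and then with $b_*=0$:
$$\mathbb E|D^{(k)}|^p\le C\big(a_k^pk^{(p-1)/2}+A_k^p\eta_{k,p}\big), \tag{3.7}$$
$$\mathbb E|D^{(k)}|^p\le CA_k^pk^{(p-1)/2}. \tag{3.8}$$

If $\lceil\log_2k\rceil=i$, then
$$a_k\le C\sum_{j\le i}2^{(j-i)/5}\omega_j,\qquad k^{1/6}a_k\le C\sum_{j\le i}2^{(j-i)/30}\,2^{j/6}\omega_j .$$
Young's convolution inequality therefore gives, with $j$ ranging up to $\lceil\log_2n\rceil$,
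$$\sum_{k\le n}\frac{a_k^2}k+\max_{k\le n}a_k^2\le C\sum_j\omega_j^2,\qquad \sum_{k\le n}\frac{a_k^3}{\sqrt k}+\max_{k\le n}a_k^3\sqrt k\le C\sum_j2^{j/2}\omega_j^3. \tag{3.9}$$
Combining (2.3), (2.6), (3.7) and (3.9), we get under finite variance alone
$$\sigma_n^2\le Cn\Big(\sum_j\omega_j^2+A_n^2\Big). \tag{3.10}$$

## 4. Moments and normal approximation

**Lemma 8.** Let $\alpha\ge0$ and $\Gamma>0$. Suppose that $\mathbb E|D^{(k)}|^p\le C_p\Gamma^pk^{p\alpha+(p-1)/2}$ for all $k\le n$ and $p\ge2$. Then
$$\|X_n-\mu_n\|_p\le C_p'\big(\sigma_n+\Gamma n^{\alpha+1/2}\big).$$
If $\alpha>0$, then also $\sigma_n\le C\Gamma n^{\alpha+1/2}$. The hypothesis holds whenever $|b_k|\le\Gamma k^\alpha$ for $k\le n$.

*Proof.* The last statement is (3.8), and the bound on $\sigma_n$ follows from (2.6). For the main bound, take $\Gamma=1$ and use induction over $p=2,4,8,\dots$, for all $\alpha$ simultaneously. The case $p=2$ is trivial.

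For $p\ge4$, (2.6) gives $\mathbb E\sum_v|D_v|^p\le Cn^{p(\alpha+1/2)}$. The functional $V_n$ has toll $\beta_k\le Ck^{2\alpha+1/2}$, so the induction hypothesis gives $\|V_n\|_{p/2}\le\sigma_n^2+Cn^{2\alpha+1}$. Now apply (2.8). ∎

**Proposition 9.** Let $\gamma_1,\dots,\gamma_n\ge0$, with $k^{1/4}\gamma_k$ nondecreasing. Suppose that for all $k\le n$,
$$\beta_k\le\gamma_k^2\sqrt k,\qquad \sum_{j\le n}\frac{\gamma_j^3}{\sqrt j}+\gamma_k^3\sqrt k\le\Lambda,\qquad \mathbb E\sum_{v\in T_k}|D_v|^3\le k\Lambda .$$
Then $\mathrm{Kol}_n\le Cn\Lambda/\sigma_n^3$.

*Proof.* Scale the toll so that $\sigma_n=1$, and put $L=n\Lambda$. We may assume that $L$ is smaller than a suitable constant.

*Step 1: the conditional variance.* For $j\le k$ we have $\gamma_j\sqrt j\le(k\Lambda)^{1/3}$. With (2.6) this gives
$$\mathbb E\sum_{v\in T_k}\gamma_{|T_v|}^3|T_v|\le Ck\Lambda,\qquad \mathbb E\sum_{v\in T_k}\gamma_{|T_v|}^4|T_v|^{3/2}\le C(k\Lambda)^{4/3}. \tag{4.1}$$
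Consider any toll lying between $0$ and $\beta$. By (3.8), its increment at a node of size $j$ has second moment at most $C\gamma_j^4j^{3/2}$. Its functional on $T_k$ therefore has variance at most $C(k\Lambda)^{4/3}$. This applies to $V_k$, and to
$$V^{>h}=\sum_{v\in T_n}\beta_{|T_v|}\mathbf 1_{|T_v|>h}.$$

For real $0<h\le n$, (2.6) and Hölder's inequality give
$$\mathbb EV^{>h}\le Cn\sum_{h<k\le n}\frac{\gamma_k^2}{k}+Cn\gamma_n^2\le Cn\Lambda^{2/3}h^{-1/3}=CL^{2/3}(n/h)^{1/3}.$$
Taking $h=1/2$ shows that $1\le CL^{2/3}n^{1/3}$. As $L$ is small, $n$ is large enough for (2.7). Now fix $h=C_1L^2n$, with $C_1$ so large that $\mathbb EV^{>h}\le1/8$. As $L$ is small, $h\le n/2$.

*Step 2: small trees.* For $k\le h$, (2.7) gives $\sum_{j\le k}q_j\beta_j\le C/n$. Then (2.6) gives $\sigma_k^2\le Ck/n+Ck\gamma_k^2$. By (2.8) and Step 1,
$$\mathbb E|X_k-\mu_k|^3\le C\big(\sigma_k^3+(\operatorname{Var}V_k)^{3/4}+k\Lambda\big)\le CL\,k/n. \tag{4.2}$$

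*Step 3: stopping.* Let $M_i=\mathbb E[X_n\mid\mathcal F_i]-\mu_n$ and
$$W_i=\operatorname{Var}(X_n\mid\mathcal F_i)=\mathbb E[V_n\mid\mathcal F_i]-\sum_{l\le i}\beta_{|T_{v_l}|}.$$
Let $\tau_1$ be the first time at which no active node has size greater than $h$. Let $\tau_2$ be the first time at which $W_i<1/2$, and put $\tau=\tau_1\wedge\tau_2$.

For $i\le\tau_1$ we have $W_i\ge\mathbb E[V_n\mid\mathcal F_i]-V^{>h}$. The inequalities of Doob and Chebyshev give
$$\mathbb P(\tau_2\le\tau_1)\le16\operatorname{Var}V_n+64\operatorname{Var}V^{>h}\le CL^{4/3}. \tag{4.3}$$

Choose a smooth function $\psi\ge1/4$ on $\mathbb R$, with bounded derivatives, such that $\psi(r)=r$ for $r\ge1/2$. Fix $t$ and put
$$F(x,r)=\Phi\big((t-x)/\sqrt{\psi(r)}\big).$$
On the event $\{\tau_2>\tau_1\}$ we have $W_\tau\ge1/2$. Moreover, the active subtrees at time $\tau$ are conditionally independent, each has size at most $h$, and their total size is at most $n$. The classical Berry–Esseen theorem, together with (4.2) and (4.3), gives
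$$|\mathbb P(X_n-\mu_n\le t)-\mathbb EF(M_\tau,W_\tau)|\le CL. \tag{4.4}$$

*Step 4: telescoping.* The derivatives $F_{xxx},F_{xr},F_{rr}$ are bounded uniformly in $t$, and $F_r=\frac12F_{xx}$ for $r\ge1/2$. Consider a step $i\le\tau$ that explores a node of size $j$. Put $D=M_i-M_{i-1}$ and $\Theta=W_i-W_{i-1}$. Taylor expansion at $(M_{i-1},W_{i-1})$ shows that $F$ changes by
$$F_xD+\tfrac12F_{xx}D^2+F_r\Theta+O(|D|^3+|D\Theta|+\Theta^2).$$
Conditionally on $\mathcal F_{i-1}$, we have $\mathbb ED=0$, $\mathbb ED^2=\beta_j$ and $\mathbb E\Theta=-\beta_j$. So the first three terms together have conditional mean zero.

By Step 1, conditionally $\mathbb E\Theta^2\le C\gamma_j^4j^{3/2}$, and hence $\mathbb E|D\Theta|\le C\gamma_j^3j$. Summing over the steps and using (4.1),
$$|\mathbb EF(M_\tau,W_\tau)-\Phi(t)|\le C(L+L^{4/3}).$$
Together with (4.4), this proves the proposition. ∎

Taking $\gamma_k=\Gamma$ and $\Lambda=C\Gamma^3\sqrt n$ gives a useful special case. If $\mathbb E|D^{(k)}|^p\le\Gamma^pk^{(p-1)/2}$ for $p=2,3$ and all $k\le n$, then
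$$\mathrm{Kol}_n\le C(\Gamma\sqrt n/\sigma_n)^3. \tag{4.5}$$

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Here $\eta_k\le\mathbb E\xi^3$. Also
$$A_k\le\sum_{j\le\lceil\log_2k\rceil}\omega_j\le k^{1/5}a_k.$$
So (3.7) gives $\beta_k\le Ca_k^2\sqrt k$. The variance bound follows from (2.6) and (3.9).

Let $\Omega=\sum_{j\le\lceil\log_2n\rceil}2^{j/2}\omega_j^3$. Hölder's inequality gives $A_n^3\le C\Omega$. By (2.3), (2.6), (3.7) and (3.9), for $k\le n$,
$$\mathbb E\sum_{v\in T_k}|D_v|^3\le Ck\Omega+CA_n^3\Big(k\sum_jj^{-3/2}\eta_{j,3}+\sqrt k\,\eta_{k,3}\Big)\le Ck\Omega .$$
Since $k^{1/5}a_k$ is nondecreasing, Proposition 9 applies with $\gamma_k=Ca_k$ and $\Lambda=C'\Omega$. ∎

**Proof of Theorem 2.** (a) If some $\beta_k>0$, then (2.7) gives $\sigma_n^2\ge cn$ for large $n$. Otherwise every $D_v$ vanishes, so $X_n$ is deterministic and $\mu_n=b_n+\sum_i\mu_{j_i}$ for every possible split.

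In that case fix $d\ge2$ with $p_d>0$. For large $k$ and $l$, compare the splits $(k+1,l,1,\dots,1)$ and $(k,l+1,1,\dots,1)$. This gives $\mu_{k+1}-\mu_k=\mu_{l+1}-\mu_l$, so $\mu$ is eventually affine. The same splits then show that $b$ is eventually constant.

(b) For bounded tolls use (3.8). In the other case $a_k=O(1)$ and $A_k=O(\log 2k)$, so we can use (3.7), (2.3) and (2.4). Either way,
$$\mathbb E|D^{(k)}|^p\le C_pk^{(p-1)/2}\qquad(p\ge2). \tag{5.1}$$
Let $s_x=\sum_{k\le x}q_k\beta_k$. Its terms are $O(1/k)$. Hence $s_n-s_{\varepsilon n}=o(s_n)$ for each fixed $\varepsilon\in(0,1)$, whether the series converges or diverges.

Apply (2.2) to the toll $\beta$, and let $0<\varepsilon'<1/2$. Sizes in $(\varepsilon n,(1-\varepsilon')n]$ contribute $O_{\varepsilon'}(n(s_n-s_{\varepsilon n}))$. Sizes above $(1-\varepsilon')n$ contribute $O(n\sqrt{\varepsilon'})$. As $\varepsilon'$ is arbitrary,
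$$\mathbb EV^{>\varepsilon n}=o(ns_n). \tag{5.2}$$
By (2.6), sizes up to $\varepsilon n$ contribute $(\lambda+o(1))ns_n+O(n\sqrt\varepsilon)$. Therefore
$$\sigma_n^2\sim\lambda n\sum_{k\le n}q_k\beta_k,$$
and $\sigma_n^2/n$ has a limit in $(0,\infty]$.

The toll $\beta_k\mathbf 1_{k\le\varepsilon n}$ is at most $C(\varepsilon n)^{1/4}k^{1/4}$. By Lemma 8, $V_n-V^{>\varepsilon n}$ has standard deviation $O(\varepsilon^{1/4}n)$. With (5.2), this shows that $V_n/\sigma_n^2\to1$ in probability.

For fixed $x>0$, (5.1) with $p=3$ and (2.6) give
$$\frac1{\sigma_n^2}\,\mathbb E\sum_vD_v^2\mathbf 1_{|D_v|>x\sigma_n}\le\frac{\mathbb EV^{>\varepsilon n}}{\sigma_n^2}+\frac{C\sqrt\varepsilon\,n^{3/2}}{x\sigma_n^3}.$$
Letting $n\to\infty$ and then $\varepsilon\to0$ verifies Lindeberg's condition. The martingale central limit theorem [HH, Corollary 3.1] gives $\hat X_n\to N(0,1)$. Lemma 8 bounds all moments of $\hat X_n$, so they converge too.

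(c) Put $b_k=\sum_{i\ge1}i!\min(k/n_i,1)$. Choose the $n_i$ to increase so fast that the $i$th term is at most $2^{-i}h_k$ for all $k$, and that $\sum_{l>i}l!/n_l=o(i!/n_i)$.

On $T_{n_i}$, the terms with $l\ge i$ form a multiple $(1+o(1))\,i!/n_i$ of the toll $k$. By Theorem 3(a), whose proof does not use Theorem 2, their functional has standard deviation of order $i!\sqrt{n_i}$. By (3.10), the terms with $l<i$ contribute a standard deviation of at most
$$C\sqrt{n_i}\sum_{l<i}l!=o(i!\sqrt{n_i}).$$
So $\hat X_{n_i}$ converges to the standardised Brownian excursion area. This law is bounded below and hence is not normal. ∎

## 6. Regular tolls

For a function $f$ on $(0,1]$ with $|f(y)|\le Cy^{-1/5}$, define
$$G_f(x)=\int_0^1f(y)\Big(\frac xy\Big)^{3/2}\Big(\frac{\mathbf 1_{y<x}}{\sqrt{x-y}}-\frac1{\sqrt x}\Big)dy,$$
$$Q(f)=\frac1{4\pi^2}\int_0^{1/2}\frac{\big(G_f(x)+G_f(1-x)-G_f(1)\big)^2}{(x(1-x))^{3/2}}\,dx .$$
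The quadratic form $Q$ does not depend on the model.

**Lemma 10.** Let $n\to\infty$ along any sequence, with a toll that may depend on $n$. Suppose that (3.1) holds with $a=O(1)$ and $A^2\eta_n=o(\sqrt n)$. Suppose also that
$$\int_x^1(b_{\lceil ny\rceil}-b_*)\,dy\to\int_x^1f(y)\,dy\qquad(0<x<1).$$
Then $\lambda nq_n\beta_n\to Q(f)/\varsigma^2$.

*Proof.* We use the notation of Proposition 7. The assumptions give $A\eta_n=o(\sqrt n)$, $A=o(n^{1/4})$ and $\mathbb EZ^2=O(\sqrt n)$. Hence $\beta_n=\mathbb EZ^2+o(\sqrt n)$.

Let $j/n\to x\in(0,1]$. By Lemma 5, $\sqrt nK(j,\lceil ny\rceil)$ converges to $\kappa$ times the kernel defining $G_f(x)$, uniformly for $y$ away from $0$ and $x$. By (2.5), small neighbourhoods of these two points contribute uniformly little to $g(j)/\sqrt n$. So (3.2) gives
$$g(j)/\sqrt n=\kappa G_f(j/n)+o(1), \tag{6.1}$$
uniformly for $j/n$ in compact subsets of $(0,1]$. The function $G_f$ is continuous there. Passing to the limit in (3.3) shows that $Q(f)<\infty$.

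By (3.6), root degrees above $d_0$ contribute at most $C\sqrt n\sum_{d>d_0}d^2p_d+o(\sqrt n)$ to $\mathbb EZ^2$. We may therefore treat each degree $d$ separately. Degree $1$ contributes $O(\chi(1)^2)=o(\sqrt n)$.

Fix $d\ge2$ and let $r=n'-\max_iJ_i$. Then $|Z|\le C_d\chi(r+1)$. Since the largest child has size at least $n'/d$, (2.1) and Lemma 5 show that the probability of degree $d$ and $r=l$ is at most $C_dl^{-3/2}$. So splits whose second largest child has size at most $\varepsilon n$ contribute at most $C_d\varepsilon^{1/10}\sqrt n+o(\sqrt n)$.

Now suppose that the two largest children exceed $\varepsilon n$. By (2.1), the probability that in addition the other $d-2$ have total size above $t$ is $O_{d,\varepsilon}(n^{-1/2}t^{-1/2})$. Since $Z^2=O_d(n)$, this case contributes $O_{d,\varepsilon}(\sqrt{n/t})$.

For the remaining splits, there are $d(d-1)$ choices for the positions of the two largest children. Apply (2.1) and (6.1), and pass to the limit in the Riemann sum over the size of the second largest child. Letting $t\to\infty$ and then $\varepsilon\to0$ gives
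$$n^{-1/2}\,\mathbb E[Z^2;\ \text{root degree }d]\to d(d-1)p_d\cdot\frac\kappa\lambda\cdot\kappa^2\cdot4\pi^2Q(f).$$
Finally, $\sum_dd(d-1)p_d/\lambda=\varsigma^2$, $\lambda nq_n\sim\kappa n^{-1/2}$, and $4\pi^2\kappa^4=\varsigma^{-4}$. ∎

**The value of $Q(\log)$.** For $|s|<1/2$, the beta integral gives
$$\int_0^\infty y^{s-3/2}\Big(\frac{\mathbf 1_{y<1}}{\sqrt{1-y}}-1\Big)dy=\frac{\sqrt\pi\,\Gamma(s-\frac12)}{\Gamma(s)} .$$
At $s=0$ this has value $0$ and derivative $-2\pi$. So $G_{\log}(x)$ equals $-2\pi\sqrt x$ plus a multiple of $x$, and the latter cancels in $Q$. The substitution $\sqrt x=2s/(1+s^2)$ gives
$$Q(\log)=\frac12\int_0^1\frac{(\sqrt x+\sqrt{1-x}-1)^2}{(x(1-x))^{3/2}}dx=2\int_0^1\frac{1+s^2}{(1+s)^2}ds=Q_0 .$$

**Proof of Theorem 3.** We use Potter's bound [BGT, Theorem 1.5.6]: for every $\varepsilon>0$, $\ell(k)/\ell(l)\le C_\varepsilon\max(k/l,l/k)^\varepsilon$.

(a) Let $b^0$ be the power toll for which (1.1) is known, and consider the toll $n^{-\alpha}(b/\ell(n)-b^0)$. It is $O((k/n)^{\alpha/2})$ for $k\le n$, so (3.8) gives $\beta_k\le C(k/n)^\alpha\sqrt k$. Lemma 10 with $b_*=0$ and $f=0$ gives $\beta_k=o(\sqrt k)$ uniformly for $\varepsilon n\le k\le n$.

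By (2.6), the variance of this functional is $O(\varepsilon^\alpha n)+o(n)$ for every $\varepsilon$, and hence is $o(n)$. Convergence in distribution now follows from (1.1). Lemma 8, applied to the toll $b/(n^\alpha\ell(n))$ with exponent $\alpha/2$, bounds all moments.

(b) Here $\omega_j\le C\ell(2^j)$, $a_k\le C\ell(k)$, $A_k\le k^{o(1)}$ and $\eta_k=O(1)$. So (3.7) gives
$$\mathbb E|D^{(k)}|^p\le C_p\ell(k)^pk^{(p-1)/2}.$$
Since $(b_{\lceil ky\rceil}-b_k)/\ell(k)\to\log y$, Lemma 10 gives $\lambda q_k\beta_k\sim Q_0\varsigma^{-2}\ell(k)^2/k$.

Slow variation implies $\ell(n)^2=o(H_n)$, and hence $\max_{k\le n}\ell(k)^2=o(H_n)$. The variance asymptotics now follow from (2.6), the rate from Theorem 1, and the moment bounds from Lemma 8.

(c) Summing over $\varepsilon n\le k\le n$ shows that $\liminf H_n/n^{2\alpha_n}\ge\log(1/\varepsilon)$ for every $\varepsilon$. Thus
$$n^{2\alpha_n}=o(H_n). \tag{6.2}$$

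First let $b_l=(l^\alpha-1)/\alpha$. At size $k$, the toll $k^{-\alpha}b$ satisfies (3.1) with $b_*=k^{-\alpha}b_k$, $a=5$ and $A=\log k$. Proposition 7 and (2.4) give
$$\mathbb E|D^{(k)}|^p\le C_pk^{p\alpha}k^{(p-1)/2}. \tag{6.3}$$
As $k\to\infty$ and $\alpha\to0$ jointly, Lemma 10 applies with $f=\log$ and gives $\lambda q_k\beta_k\sim Q_0\varsigma^{-2}k^{2\alpha-1}$. By (2.6) and (6.2), $\sigma_n^2\sim Q_0\varsigma^{-2}nH_n$. Now apply (4.5) and Lemma 8, with $\Gamma=Cn^{\alpha_n}$ and exponent $0$.

Next let $b_l=\operatorname{Re}(z\,l^{\alpha+it})$, where $|z|=1$. Then (6.3) follows from (3.8), without (Log). Since $Q$ is a quadratic form, there are constants $Q'$ and $Q''$, depending only on $t$, such that
$$Q\big(\operatorname{Re}(\zeta y^{it})\big)=\tfrac12Q'+\operatorname{Re}(Q''\zeta^2)\qquad(|\zeta|=1).$$
Apply Lemma 10 to $k^{-\alpha}b$, with $b_*=0$, along subsequences on which $zk^{it}$ converges. As $k\to\infty$ and $\alpha\to0$, we obtain
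$$\lambda q_k\beta_k=\varsigma^{-2}k^{2\alpha-1}\big(\tfrac12Q'+\operatorname{Re}(Q''z^2k^{2it})+o(1)\big).$$
Comparison with an integral gives $\sum_{k\le n}k^{2\alpha_n-1+2it}=O(n^{2\alpha_n})$. So $\varsigma^2\sigma_n^2/(nH_n)\to Q'/2$ for every $z$.

The constant $Q'$ does not depend on the model. Taking $\alpha_n=0$ and Poisson offspring, for which (F2) is known, identifies $Q'=Q_t>0$. Conclude with (4.5), Lemma 8 and the Cramér–Wold device. ∎

## 7. Proof of Theorem 4

In model G, (2.2) and the identity $\sum_kq_k(b_k-\bar b)=0$ give
$$\mu_n-\bar bn=\sum_k(b_k-\bar b)K(n,k). \tag{7.1}$$

**(a)** By Lemma 6 and $e_n=o(\sqrt n)$, the right side of (7.1) is $O(\sqrt n)$ for $b_k=k^{it}$. It is $o(\sqrt n)$ for $b_k=k^\alpha$ with $\operatorname{Re}\alpha<0$. So (F2) follows from Theorem 3(c) with $\alpha_n=0$.

For (F3), each toll $\operatorname{Re}(zk^\alpha)$ is bounded and has $\sigma_n^2=O(n)$ by (3.10). Apply Theorem 2 and the Cramér–Wold device. The limiting variance is positive because $k^\alpha$ is not eventually constant.

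**(b)** Let $b_k=\log k$, and now write $g(j)=\mu_j-\bar bj$. By (7.1), (2.5) and Lemma 5,
$$g(j)=\sum_k\log(k/j)K(j,k)+(\log j-\bar b)e_j=O(\sqrt j+\eta_j\log j)=o(\sqrt j\log j). \tag{7.2}$$
Under (Log), $g(n)=O(\sqrt n)$ by (2.4). Then (F1) follows from Theorem 3(c).

For the converse, we show that a node with $d$ children produces an increment of order at least $d\log d$ with probability bounded below. We have
$$\sum_{k>i}q_k(\log k-\bar b)\sim2\kappa\, i^{-1/2}\log i.$$
So, as in (3.4), for large $l$,
$$\sum_{j\le l}q_jg(j)=-\sum_{i=1}^lu_{l-i}\sum_{k>i}q_k(\log k-\bar b)\le-c\log l. \tag{7.3}$$

Consider the unconditioned tree $T$, given that its root has a large degree $d$. The sizes $J_1,\dots,J_d$ are independent copies of $|T|$, and the increment at the root is
$$D=\log|T|-\bar b+\sum_{i\le d}g(J_i)-g(|T|).$$
The event $\{\max_iJ_i\le d^2\}$ has probability $(1-O(1/d))^d\ge c$. Condition on this event. The $J_i$ remain independent, and (7.3), (7.2) and Lemma 5 give
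$$\mathbb E\sum_ig(J_i)\le-cd\log d,\qquad \operatorname{Var}\sum_ig(J_i)=o(d^2\log^2d),\qquad \mathbb E|T|\le Cd^2 .$$
When $|T|=O(d^2)$, (7.2) gives $g(|T|)=o(d\log d)$. The inequalities of Chebyshev and Markov therefore give constants $c,C,d_0$ such that
$$\mathbb P\big(|D|\ge cd\log d,\ |T|\le Cd^2\ \big|\ \text{root degree }d\big)\ge c\qquad(d\ge d_0).$$
By (2.8) and (2.7), for every $p\ge2$ and all large $n$,
$$\mathbb E|X_n-\mu_n|^p\ge cn\,\mathbb E\big[|D|^p;\ |T|\le n/2\big]\ge c'n\sum_{d_0\le d\le c''\sqrt n}p_d\,(d\log d)^p. \tag{7.4}$$

If (F1) holds with all moments, the left side of (7.4) is $O((n\log n)^{p/2})$. Taking $n=\lceil(2x/c'')^2\rceil$ gives
$$x^2\,\mathbb P(x<\xi\le2x)=O\big((\log x)^{-p/2}\big)\qquad\text{for every }p\ge2.$$
Summing over dyadic $x$ proves (Log).

**(c)** Such an offspring law has finite variance because $s>1$, and it has $\eta_k=O(\sqrt k\,(\log 2k)^{-s})$. By (3.7) and (2.3),
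$$\beta_k\le C\sqrt k\,(\log2k)^{2-s},\qquad \mathbb E|D^{(k)}|^3\le Ck(\log2k)^{3-s}.$$
Then (2.6) gives $\sigma_n^2\le Cn(\log n)^{3-s}$, and (7.4) with $p=2$ gives the matching lower bound. Apply (4.5) with $\Gamma=C(\log n)^{1-s/3}$ to get
$$\mathrm{Kol}_n=O\big((\log n)^{-(3-s)/2}\big)\to0.$$
Since $\sigma_n/\sqrt{n\log n}\to\infty$, no centring makes $X_n/\sqrt{n\log n}$ tight.

**(d)** Let $|t-s|\le1$. The variable $\sqrt n\,(I_n(t)-I_n(s))$ is the centred functional with toll $\int_s^tk^{iu}du$. This toll is bounded in modulus by $\min(|t-s|,2/\log k)$. Its real and imaginary parts therefore satisfy
$$A_n\le|t-s|,\qquad \sum_j\omega_j^2\le C\sum_{j\ge0}\min\Big(|t-s|,\frac1{j+1}\Big)^2\le C|t-s| .$$
By (3.10) and Lemma 8,
$$\mathbb E|I_n(t)-I_n(s)|^4\le C|t-s|^2 .$$
Since $I_n(0)=0$, Kolmogorov's criterion gives tightness in $C[0,\infty)$.

Every real linear combination of the real and imaginary parts of $I_n(t_1),\dots,I_n(t_r)$ comes from a bounded toll with $\sigma_n^2=O(n)$. By Theorem 2 it converges, with all moments, to a centred normal law, possibly degenerate. This proves convergence to a continuous centred Gaussian process.

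For $t>0$, the toll $(k^{it}-1)/(i\log k)$ tends to $0$ but is not eventually $0$. So the limit of $\mathbb E|I_n(t)|^2$ is positive by Theorem 2(a). ∎

## References

Theorem and problem numbers in [FK], [FJ] and [FJW] refer to the arXiv versions.

[ADN] R. Abraham, J.-F. Delmas, M. Nassif, *Global regime for general additive functionals of conditioned Bienaymé–Galton–Watson trees*, arXiv:2009.08185.

[BGT] N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[B] E. Bolthausen, *Exact convergence rates in some martingale central limit theorems*, Ann. Probab. 10 (1982).

[DDS] J.-F. Delmas, J.-S. Dhersin, M. Sciauveau, *Cost functionals for large (uniform and simply generated) random trees*, Electron. J. Probab. 23 (2018), no. 87.

[FJ] J. A. Fill, S. Janson, *The sum of powers of subtree sizes for conditioned Galton–Watson trees*, Electron. J. Probab. 27 (2022); arXiv:2104.02715.

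[FJW] J. A. Fill, S. Janson, S. Wagner, *Conditioned Galton–Watson trees: the shape functional, and more on the sum of powers of subtree sizes and its mean*, La Matematica 3 (2024); arXiv:2212.10871.

[FK] J. A. Fill, N. Kapur, *A repertoire for additive functionals of uniformly distributed m-ary search trees*, arXiv:math/0502422.

[HH] P. Hall, C. C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.

[J] S. Janson, *Asymptotic normality of fringe subtrees and additive functionals in conditioned Galton–Watson trees*, Random Structures Algorithms 48 (2016), 57–101.

[KLP] T. Klein, A. Lagnoux, P. Petit, *A conditional Berry–Esseen bound and a conditional large deviation result without Laplace transform. Application to hashing with linear probing*, arXiv:1503.08848.

[MH] C. McDiarmid, R. Hayward, *Large deviations for Quicksort*, J. Algorithms 21 (1996).

[RSW] D. Ralaivaosaona, M. Šileikis, S. Wagner, *A central limit theorem for almost local additive tree functionals*, arXiv:1810.00467.
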